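\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace,tikz}
\usepackage[ruled,noend]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Oish}{\widetilde{\mathcal{O}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DSM}{\textsf{DSM}\xspace}
\newcommand{\OMv}{\textsf{OMv}\xspace}
\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\rank}{rank}
\newcommand{\algstep}[1]{\textbf{$\blacktriangleright$ #1}\;}

\title{Dynamic Subtree Mode with Two Search Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

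\begin{document}
\maketitle

\begin{abstract}
The \emph{mode} of a node in a leaf-colored tree is a color that occurs most often below it. Dynamic Subtree Mode (\DSM) asks for a data structure that reports modes while leaves are recolored. Zhou, Bals, Chakraborty, Loukides, Pissis, and Sadakane recently solved \DSM on $n$-node trees with query time $\Oish(n^\alpha)$ and update time $\Oish(n^{1-\alpha})$, for every $\alpha\in[0,1]$, using linear space and linear construction time. Their solution combines virtual trees, link-cut trees, a tree covering, and two layers of priority queues.

We prove the same theorem using two balanced search trees and static lowest common ancestor queries. A query is one range-maximum search plus a look at evenly spaced entries of a sorted list. An update erases and rewrites the entries of two colors. The construction is a few radix sorts. We also give short proofs of the matching conditional lower bound and of the faster bounds for trees of small height.
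\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{mode} of a multiset is an element of largest multiplicity. For data arranged in a hierarchy, such as a file system or a product taxonomy, it is natural to ask for the mode of everything below a given node. In Figure~\ref{fig:tree}, for instance, the mode is $a$ below node~$2$ and $b$ below the root. If the data never change, all these answers can be computed in linear time~\cite{static}. Zhou et al.~\cite{source} introduced the version in which the colors change over time.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=8mm,y=7mm,
  nd/.style={circle,draw,inner sep=0pt,minimum size=5mm,font=\small},
  ca/.style={nd,fill=blue!20,label=below:$a$},
  cb/.style={nd,fill=orange!35,label=below:$b$}]
\node[nd] (n1) at (3.2,3) {1};
\node[nd] (n2) at (1.5,2) {2};
\node[nd] (n3) at (0.6,1) {3};
\node[ca] (n4) at (0,0) {4};
\node[ca] (n5) at (1.2,0) {5};
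\node[cb] (n6) at (2.4,1) {6};
\node[nd] (n7) at (5,2) {7};
\node[cb] (n8) at (4,1) {8};
\node[cb] (n9) at (5,1) {9};
\node[cb] (n10) at (6,1) {10};
\draw (n1)--(n2) (n1)--(n7) (n2)--(n3) (n2)--(n6) (n3)--(n4) (n3)--(n5)
      (n7)--(n8) (n7)--(n9) (n7)--(n10);
\end{tikzpicture}
\caption{A tree with leaf colors $a$ and $b$, numbered in preorder.}
\label{fig:tree}
\end{figure}

\subsection{The Dynamic Subtree Mode}

\begin{problem}[Dynamic Subtree Mode (\DSM)]
The input is a rooted $n$-node tree $\cT$ in which each leaf has a color from a set $\Delta$ of nonnegative integers. The shape of $\cT$ is fixed, and there are two operations.
\begin{itemize}
\item[$\triangleright$] \textbf{\textsf{Query}}$(v)$: output a color carried by the largest number of leaves below $v$.
\item[$\triangleright$] \textbf{\textsf{Update}}$(x,d)$: change the color of the leaf $x$ to $d\in\Delta$.
\end{itemize}
\end{problem}

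\noindent{\bf Motivation.}~The main theorem of~\cite{source} trades query time $\Oish(n^\alpha)$ against update time $\Oish(n^{1-\alpha})$. Its proof, which is the only one we know of, has many interacting parts. Every color has a virtual tree, built by the algorithm of~\cite{static} and edited through link-cut trees~\cite{ST83}. Every node has a priority queue. A tree covering~\cite{FM14} cuts $\cT$ into regions, and a second layer of heaps passes maxima from region to region. Separate steps handle colors that cross a frequency threshold. Since $\cT$ itself never changes, two questions arise.

\begin{itemize}
\item[\textbf{(Q1)}] \textit{Can the full trade-off, including linear space and construction time, be obtained without dynamic trees and without decomposing $\cT$?}
\item[\textbf{(Q2)}] \textit{Do the accompanying results on \DSM have equally short proofs?}
\end{itemize}

\subsection{Contributions}

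We answer both questions positively. The theorems are those of~\cite{source}, and our contribution is to simplify their proofs.

\medskip
\noindent{\bf 1.}~\emph{A Simple Proof of the Trade-off.}~We prove \cite[Theorem~4.1]{source} with deterministic worst-case bounds and without using any result of~\cite{source,static}. The main point is that the \emph{edges} of the virtual trees are never needed. We keep only their nodes, for all infrequent colors together, in one list sorted by preorder. The best infrequent color below a node is then a range maximum in this list. Table~\ref{tab:compare} shows what this removes. See Section~\ref{sec:upper}.

\begin{table}[ht]
\centering\small
\caption{The ingredients of the two proofs. Both also use static LCA queries.}
\label{tab:compare}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Task} & \textbf{Zhou et al.~\cite{source}} & \textbf{This paper}\\
\midrule
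Count a color below a node & search trees and link-cut trees & two ranks\\
Find the best infrequent color & node queues, covering, region heaps & one range maximum\\
Find the frequent colors & explicitly maintained set & evenly spaced ranks\\
Recolor a leaf & splice, change class, repair heaps & erase and rewrite\\
Construct & algorithms of \cite{static} and \cite{FM14} & radix sort\\
\bottomrule
\end{tabular}
\end{table}

\noindent{\bf 2.}~\emph{A Direct Proof of Optimality.}~We streamline the reduction behind \cite[Theorem~4.2]{source}. Our version needs neither the frequency of the mode nor a separate hardness theorem for rectangular matrices. See Section~\ref{sec:lower}.

\medskip
\noindent{\bf 3.}~\emph{Trees of Small Height.}~The same two search trees give $\Oish(1)$ query time and $\Oish(h)$ update time on trees of height $h$, which is \cite[Theorem~5.1]{source}. See Section~\ref{sec:height}.

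\medskip
Section~\ref{sec:related} credits the ideas we build on, Section~\ref{sec:prelim} states the standard tools, and Section~\ref{sec:conclusion} concludes. We do not revisit the results of~\cite{source} on trees whose shape changes.

\section{Related Work}\label{sec:related}

\noindent{\bf Colored trees and document retrieval.}~Hui~\cite{Hui92} used the lowest common ancestors of consecutive leaves of equal color to count the distinct colors in every subtree. For top-$k$ document retrieval, Hon, Shah, and Vitter~\cite{HSV09} store the frequency of a color at these nodes, and search the resulting entries by range-maximum queries over preorder intervals. Navarro and Nekrich~\cite{NN17} place all entries on one preorder axis. Lemma~\ref{lem:witness} is the known fact underlying these indexes. Our search tree $B$ can be seen as their $k=1$ case, restricted to infrequent colors and made dynamic.

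\medskip
\noindent{\bf Static mode queries.}~The study of mode queries on array ranges and tree paths goes back to Krizanc et al.~\cite{KMS05}. The linear-time algorithm for subtrees~\cite{static} builds one virtual tree per color. The sets $V_c$ below are the node sets of these trees.

\medskip
\noindent{\bf Dynamic mode queries.}~El-Zein et al.~\cite{EHMS18} support range mode queries and updates on arrays in $\cO(n^{2/3})$ time and linear space. They separate frequent from infrequent colors, and they update an infrequent color by withdrawing its whole contribution and adding it back. We use both ideas, with the threshold of~\cite{source}. Counting a color as a difference of two ranks is standard, and appears also in \cite[Section~7]{source}. Finding frequent elements by sampling a sorted list is folklore.

The lower bound encodes sets as permutations, an idea of Chan et al.~\cite{CDL14} that Jin and Xu~\cite{JX22} connected to online matrix-vector multiplication. Ko~\cite[Appendix~A.3.5]{Ko26} gives a version of that reduction which inspects the returned mode in place of its frequency, as we do. Tiling the matrix is a technique of Henzinger et al.~\cite{HKNS15}.

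\section{Preliminaries}\label{sec:prelim}

As in~\cite{source}, the model is the word RAM with words of $\Theta(\log n)$ bits. A color fits in a word, and $n\ge2$. Radix sort thus sorts $\cO(n)$ pairs of words stably in $\cO(n)$ time and space. Pairs are always compared lexicographically.

We name the nodes of $\cT$ by their preorder numbers $1,\dots,n$. The descendants of $v$, including $v$, then form an interval $I_v=[v,e(v)]$. A \emph{$c$-leaf} is a leaf of color $c$. We write $f_v(c)$ for the number of $c$-leaves in $I_v$, and $f(c)=f_1(c)$ for their total number. A \emph{mode of $v$} is a color maximizing $f_v$.

\medskip
\noindent{\bf Data Structures.}~We use two standard tools. First, a static tree can be preprocessed in $\cO(n)$ time and space so that the lowest common ancestor (LCA) $\lca(x,y)$ of any two nodes is found in $\cO(1)$ time~\cite{BF00}.

Second, a balanced \emph{search tree} stores a set of $\cO(n)$ keys, optionally weighted, in linear space. It is built from a sorted list in linear time, and it performs each of the following in $\cO(\log n)$ worst-case time:
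\begin{itemize}
\item insert or delete a key (inserting a present key or deleting an absent one does nothing);
\item compute $\rank(z)$, the number of stored keys that are at most $z$, or select the key of a given rank;
\item find a key of maximum weight between two given bounds, or report that there is none.
\end{itemize}
This is the usual augmentation~\cite[Chapter~17]{CLRS}: every subtree of the search tree records its size and a key of maximum weight, and a range of keys splits into $\cO(\log n)$ subtrees and single keys.

\medskip
\noindent{\bf Fine-grained Complexity Hypotheses.}~In Online Matrix-Vector Multiplication (\OMv), we receive an $N\times N$ Boolean matrix and then $N$ Boolean vectors. Each Boolean matrix-vector product is due before the next vector is revealed. Only Section~\ref{sec:lower} refers to this problem.

\begin{conjecture}[\OMv Conjecture~\cite{HKNS15}]\label{conj:omv}
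There is no $\eps>0$ for which \OMv can be solved in total time $\cO(N^{3-\eps})$ with error probability at most $1/3$.
\end{conjecture}

\section{\DSM: The Trade-off from Two Search Trees}\label{sec:dsm}

We prove the trade-off in Section~\ref{sec:upper} and its conditional optimality in Section~\ref{sec:lower}.

\subsection{The Data Structure}\label{sec:upper}

\begin{theorem}\label{thm:main}
Let $\alpha\in[0,1]$. After $\cO(n)$-time preprocessing and in $\cO(n)$ space, \DSM can be solved deterministically in $\cO(n^\alpha\log n)$ time per query and $\cO(n^{1-\alpha}\log n)$ time per update, both in the worst case.
\end{theorem}

\subsubsection{Proof Overview}

Let $t=\lceil n^{1-\alpha}\rceil$. A color $c$ is \emph{light} if $f(c)\le t$ and \emph{heavy} otherwise. A search tree $A$ holds the leaves sorted by color, so reading every $t$-th entry reveals all heavy colors. A search tree $B$ holds $\cO(t)$ frequencies of each light color. These are few enough to rewrite in an update, and they suffice to find the best light color below any node.

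\subsubsection{Maintained Information}

For a color $c$ with leaves $x_1<\dots<x_k$, let
\[
  V_c=\{x_1,\dots,x_k\}\cup\{\lca(x_i,x_{i+1}) : 1\le i<k\}.
\]
Clearly $|V_c|\le 2f(c)$. We need one property of this set.

\begin{lemma}\label{lem:witness}
If $f_v(c)>0$, then the LCA $u$ of all $c$-leaves in $I_v$ lies in $V_c\cap I_v$ and satisfies $f_u(c)=f_v(c)$.
\end{lemma}
\begin{proof}
Since $v$ is a common ancestor of these leaves, $u\in I_v$, and so $f_u(c)=f_v(c)$. Since $I_v$ is an interval, the leaves form a run $x_i,\dots,x_j$. If $i=j$, then $u=x_i$. Otherwise they do not all lie below one child of $u$. Hence two consecutive ones lie below different children of $u$, and their LCA is $u$.
\end{proof}

Apart from the colored tree, the values $e(v)$, and the static LCA structure, we store two search trees.
\begin{itemize}
\item $A$ contains the key $(c,x)$ for every leaf $x$, where $c$ is the color of $x$.
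\item $B$ contains the key $(u,c)$, with weight $f_u(c)$, for every light color $c$ and every $u\in V_c$.
\end{itemize}
The $c$-leaves occupy the consecutive ranks $\rank_A(c,0)+1,\dots,\rank_A(c,n)$ of $A$, in increasing order. Any frequency, including $f(c)$, is available in $\cO(\log n)$ time as
\begin{equation}\label{eq:count}
  f_v(c)=\rank_A(c,e(v))-\rank_A(c,v-1).
\end{equation}

\subsubsection{Update}

\begin{algorithm}[ht]
\caption{Update$(x,d)$, where $c$ is the current color of $x$.}\label{alg:update}
\algstep{Step 1: erase}
\lForEach{$b\in\{c,d\}$ with $f(b)\le t$}{delete $(u,b)$ from $B$ for all $u\in V_b$}
\algstep{Step 2: recolor}
give $x$ the color $d$, and replace $(c,x)$ by $(d,x)$ in $A$\;
\algstep{Step 3: rewrite}
\lForEach{$b\in\{c,d\}$ with $f(b)\le t$}{insert $(u,b)$ with weight $f_u(b)$ into $B$ for all $u\in V_b$}
\end{algorithm}

Each step of Algorithm~\ref{alg:update} computes its frequencies and sets $V_b$ from the current state of $A$. Step~1 removes all keys of $c$ and $d$ from $B$, and Step~3 inserts exactly those that the new coloring requires. The keys and weights of any other color depend only on its own set of leaves, which is unchanged. Thus $A$ and $B$ are correct afterwards, whether or not a color has crossed the threshold.

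If $f(b)\le t$, then listing $V_b$ takes at most $t$ selections in $A$ and at most $t$ LCA queries. Each of the at most $2t$ listed nodes costs another $\cO(\log n)$ time. The update time is $\cO(t\log n)=\cO(n^{1-\alpha}\log n)$.

\subsubsection{Query}

\begin{algorithm}[ht]
\caption{Query$(v)$.}\label{alg:query}
\algstep{Step 1: sample $A$}
$C\gets$ the colors of the keys of ranks $t,2t,3t,\dots$ in $A$\;
\algstep{Step 2: search $B$}
add to $C$ the color of a maximum-weight key $(u,c)$ of $B$ with $v\le u\le e(v)$, if there is one\;
\Return{a color $c\in C$ maximizing $f_v(c)$}\;
\end{algorithm}

Algorithm~\ref{alg:query} collects at most $n/t+1\le n^\alpha+1$ candidates and evaluates each by~\eqref{eq:count}. This takes $\cO(n^\alpha\log n)$ time.

We claim that $C$ contains a mode of $v$. Let $c^*$ be any mode of $v$. Since $I_v$ contains a leaf, $f_v(c^*)>0$. If $c^*$ is heavy, it occupies more than $t$ consecutive ranks of $A$. One of them is a multiple of $t$, so $c^*\in C$. If $c^*$ is light, Lemma~\ref{lem:witness} gives a key $(u^*,c^*)$ of $B$ with $u^*\in I_v$ and weight $f_v(c^*)$. Step~2 therefore finds a key $(u,c)$, and
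\[
  f_v(c)\;\ge\; f_u(c)\;\ge\; f_{u^*}(c^*)\;=\;f_v(c^*).
\]
The first inequality holds because $I_u\subseteq I_v$, and the second because $(u,c)$ has maximum weight. Hence $c\in C$ is a mode of $v$.

\begin{example}
Take $t=3$ in Figure~\ref{fig:tree}, with $a<b$. Only $a$ is light, and $B$ holds $(3,a)$, $(4,a)$, $(5,a)$ with weights $2$, $1$, $1$. For Query$(2)$, ranks $3$ and $6$ of $A$ supply $b$, and the search in $I_2=[2,6]$ finds $(3,a)$. As $f_2(a)=2$ and $f_2(b)=1$, the answer is $a$.
\end{example}

\subsubsection{Construction Time and Space}

We have $|A|\le n$ and $|B|\le\sum_c 2f(c)\le 2n$, so the space is $\cO(n)$.

For the construction, compute the preorder numbers, the values $e(v)$, and the LCA structure. Radix sort the keys of $A$ and build $A$. The sorted list has one run per color. Scanning the runs of length at most $t$, with one LCA query per adjacent pair, yields the keys of $B$. Radix sort these and discard duplicates.

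By~\eqref{eq:count}, the weight of a key $(u,c)$ is the difference of the ranks in $A$ of two \emph{probes}, $(c,e(u))$ and $(c,u-1)$. We compute all these ranks at once. Append the at most $4n$ probes, each with a pointer to its key, to the list of keys of $A$, and radix sort the result stably. The rank of a probe is now the number of keys of $A$ before it, so one scan gives all weights. Finally, build $B$ from its sorted list. Every step takes $\cO(n)$ time and space, which completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{The Lower Bound}\label{sec:lower}

Under the \OMv conjecture, neither exponent in Theorem~\ref{thm:main} can be lowered while the other is kept.

\begin{theorem}\label{thm:lower}
Let $\alpha\in(0,1)$, and let $\eps_Q,\eps_U\ge0$ be not both zero. Under Conjecture~\ref{conj:omv}, no \DSM data structure with polynomial construction time answers queries in $\Oish(n^{\alpha-\eps_Q})$ time and performs updates in $\Oish(n^{1-\alpha-\eps_U})$ time.
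\end{theorem}

\begin{proof}
Suppose that one does, with construction time $\cO(n^k)$ for an integer $k\ge1$. Choose a rational $\beta\in(0,1)$ with $\alpha-\eps_Q<\beta<\alpha+\eps_U$. For some $0<\delta<\min\{\beta,1-\beta\}$, queries then take $\cO(n^{\beta-\delta})$ time and updates take $\cO(n^{1-\beta-\delta})$ time.

\medskip
\noindent\emph{Construction.}~Let $M$ be a $p\times q$ Boolean matrix whose $i$-th row has $m_i$ ones. Form a sequence of $(p+1)q$ leaves as follows. First come $q$ \emph{vector leaves}, with colors $q+1,\dots,2q$. Then, for each row $i=1,\dots,p$, come $q$ leaves colored by a permutation of $1,\dots,q$ that lists the columns $j$ with $M_{ij}=1$ first. Create a node $w_\ell$ as the parent of the $\ell$-th leaf and, if $\ell>1$, of $w_{\ell-1}$. This tree has $\Theta(pq)$ nodes, and the leaves below $w_\ell$ are the first $\ell$ leaves of the sequence.

\medskip
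\noindent\emph{Multiplying by a vector.}~Given $y\in\{0,1\}^q$, give the $j$-th vector leaf the color $j$ if $y_j=1$, and the color $q+j$ otherwise. For each row $i$, query $v=w_{iq+m_i}$. We have
\[
  f_v(j)=(i-1)+M_{ij}+y_j\qquad\text{for }1\le j\le q,
\]
and every other color occurs at most once. If $(My)_i=1$, the largest frequency is $i+1\ge2$, and only the colors $j\le q$ with $M_{ij}=y_j=1$ attain it. If $(My)_i=0$, no such color exists. Thus $(My)_i=1$ exactly when the returned color $j$ satisfies $j\le q$ and $M_{ij}=y_j=1$. We obtain $My$ from $q$ updates and $p$ queries.

\medskip
\noindent\emph{Deriving the contradiction.}~Given an $N\times N$ instance of \OMv, set $s=N^{1/k}$, $p=\lceil s^{1-\beta}\rceil$, and $q=\lceil s^\beta\rceil$. Cut the matrix into $\cO(N^2/s)$ tiles of size $p\times q$, padding with zeros, and build the data structure for each tile. Every tree has $\Theta(s)$ nodes, so this takes $\cO(N^2s^{k-1})=\cO(N^{3-1/k})$ time.

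When a vector arrives, multiply each tile by the matching part of the vector and combine the results by OR. One tile costs $\cO(q\,s^{1-\beta-\delta}+p\,s^{\beta-\delta})=\cO(s^{1-\delta})$ time. All $N$ vectors together cost
\[
  \cO\bigl(N\cdot(N^2/s)\cdot s^{1-\delta}\bigr)=\cO(N^{3-\delta/k}),
\]
contradicting Conjecture~\ref{conj:omv}.
\end{proof}

\section{Small Height Allows Faster Updates}\label{sec:height}

In a shallow tree, it is cheaper to rewrite only the keys above the recolored leaf.

\begin{theorem}\label{thm:height}
On trees of height $h$, \DSM can be solved in $\cO(\log n)$ time per query and $\cO(h\log n)$ time per update, after $\cO(n)$-time preprocessing and in $\cO(n)$ space.
\end{theorem}

\begin{proof}
Use the data structure of Section~\ref{sec:upper} with $\alpha=0$, so that all colors are light. Only the update procedure changes.

We first give a local test for $u\in V_b$. If $f_u(b)=0$, then $u\notin V_b$. Otherwise let $u'$ be the LCA of the first and the last $b$-leaf in $I_u$. Since $I_{u'}$ is an interval, $u'$ is the LCA of all $b$-leaves in $I_u$. By Lemma~\ref{lem:witness}, $u'\in V_b\cap I_u$. If $u\in V_b$, then $u$ is the LCA of one or two of these leaves, so $u\in I_{u'}$ and hence $u=u'$. Therefore $u\in V_b$ if and only if $u=u'$. The test needs two ranks and two selections in $A$, and one LCA query.

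Both this test and the weight $f_u(b)$ depend only on the colors in $I_u$. Recoloring $x$ from $c$ to $d$ can thus affect only the at most $2(h+1)$ keys $(u,b)$ with $b\in\{c,d\}$ and $u$ on the path from $x$ to the root. After Step~2 of Algorithm~\ref{alg:update}, and in place of Steps~1 and~3, delete each of these keys from $B$, and insert it with weight $f_u(b)$ if $u\in V_b$. This takes $\cO(h\log n)$ time.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The conditionally optimal trade-off for \DSM follows from keeping two sorted lists, one ordered by color and one by node. The proof of Theorem~\ref{thm:main} accesses the shape of $\cT$ only through preorder intervals and LCA queries. It would be interesting to know whether the logarithmic factors can be removed with an equally short argument, and how the data structure compares in practice with the implementation of~\cite{source}.

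\begin{thebibliography}{HKNS15}

\bibitem[BF00]{BF00}
M.~A. Bender and M.~Farach-Colton.
The LCA problem revisited.
In \emph{LATIN}, pages 88--94, 2000.

\bibitem[CDL$^+$14]{CDL14}
T.~M. Chan, S.~Durocher, K.~G. Larsen, J.~Morrison, and B.~T. Wilkinson.
Linear-space data structures for range mode query in arrays.
\emph{Theory of Computing Systems}, 55(4), 2014.

\bibitem[CLRS22]{CLRS}
T.~H. Cormen, C.~E. Leiserson, R.~L. Rivest, and C.~Stein.
\emph{Introduction to Algorithms}.
MIT Press, 4th edition, 2022.

\bibitem[EHMS18]{EHMS18}
H.~El-Zein, M.~He, J.~I. Munro, and B.~Sandlund.
Improved time and space bounds for dynamic range mode.
In \emph{ESA}, 2018. arXiv:1807.03827.

\bibitem[FM14]{FM14}
A.~Farzan and J.~I. Munro.
A uniform paradigm to succinctly encode various families of trees.
\emph{Algorithmica}, 68(1), 2014.

\bibitem[HKNS15]{HKNS15}
M.~Henzinger, S.~Krinninger, D.~Nanongkai, and T.~Saranurak.
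Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture.
In \emph{STOC}, 2015.

\bibitem[HSV09]{HSV09}
W.-K. Hon, R.~Shah, and J.~S. Vitter.
Space-efficient framework for top-$k$ string retrieval problems.
In \emph{FOCS}, 2009. Journal version, with S.~V. Thankachan, in \emph{Journal of the ACM}, 61(2), 2014.

\bibitem[Hui92]{Hui92}
L.~C.~K. Hui.
Color set size problem with application to string matching.
In \emph{CPM}, pages 230--243, 1992.

\bibitem[JX22]{JX22}
C.~Jin and Y.~Xu.
Tight dynamic problem lower bounds from generalized BMM and OMv.
In \emph{STOC}, 2022.

\bibitem[KMS05]{KMS05}
D.~Krizanc, P.~Morin, and M.~Smid.
Range mode and range median queries on lists and trees.
\emph{Nordic Journal of Computing}, 12(1), 2005.

\bibitem[Ko26]{Ko26}
Y.~K. Ko.
Unconditional Boolean dynamic lower bounds from disjointness.
arXiv:2610.10904, 2026.

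\bibitem[NN17]{NN17}
G.~Navarro and Y.~Nekrich.
Time-optimal top-$k$ document retrieval.
\emph{SIAM Journal on Computing}, 46(1), 2017.

\bibitem[ST83]{ST83}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{Journal of Computer and System Sciences}, 26(3):362--391, 1983.

\bibitem[ZBC$^+$26]{source}
J.~Zhou, B.~Bals, S.~Chakraborty, G.~Loukides, S.~P. Pissis, and K.~Sadakane.
Nearly-optimal dynamic subtree mode.
arXiv:2611.37616, 2026.

\bibitem[ZBT$^+$25]{static}
J.~Zhou, B.~Bals, M.~Tinca, A.~Guan, P.~Charalampopoulos, G.~Loukides, and S.~P. Pissis.
Subtree mode and applications.
arXiv:2511.01376, 2025.

\end{thebibliography}
\end{document}
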